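\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\MW}{MW}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\IP}{\mathbb P}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}

\title{A Torelli theorem for unnodal Enriques surfaces via automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J28 (14C34 14J27 14J50)}
\keywords{Enriques surface, Torelli theorem, genus one fibration, automorphism group, character variety}

\begin{document}

\begin{abstract}
We prove that an unnodal Enriques surface $X$ in characteristic different from $2$ is determined by the $45$-dimensional representation of its automorphism group on $H^1(X,\Sym^2\Omega_X)$.
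\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be an Enriques surface over an algebraically closed field $k$ of characteristic $p\neq 2$. The group $\Aut(X)$ is usually studied through its action on the lattice $\Num(X)\cong E_{10}$. The surfaces for which it is finite are listed in \cite{Kondo,MartinFinite,Nikulin}, and Martin, Mezzedimi and Veniani \cite{MMV} showed that there is only one further family of zero entropy. The largest groups occur for \emph{unnodal} surfaces, those without $(-2)$-curves, which form a dense open subset of the $10$-dimensional moduli space. For them, $\Aut(X)$ contains the $2$-congruence subgroup $\Gamma$ of the Weyl group of $E_{10}$, and in general equals it \cite{BP,Martin}. Thus, the automorphism group, its action on $\ell$-adic cohomology and the entropies of its elements are the same for all general Enriques surfaces.

One may ask whether some other linear invariant of the automorphisms tells these surfaces apart. We show that the representation
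\[
V(X):=H^1(X,\Sym^2\Omega_X),
\]
which has dimension $45$, is a complete invariant.

\begin{theorem}\label{thm:main}
Let $X$ and $X'$ be unnodal Enriques surfaces over an algebraically closed field of characteristic $p\ne2$, and let $\theta\colon\Aut(X)\to\Aut(X')$ be an isomorphism of abstract groups. The following are equivalent:
\begin{enumerate}
\item There is an isomorphism $u\colon X\to X'$ with $\theta(\gamma)=u\gamma u^{-1}$ for all $\gamma$.
\item There is a $\theta$-equivariant linear isomorphism $V(X)\to V(X')$.
\item For every $\gamma\in\Aut(X)$ of zero entropy, the characteristic polynomials of $\gamma$ on $V(X)$ and of $\theta(\gamma)$ on $V(X')$ coincide.
\end{enumerate}
The isomorphism $u$ in \textup{(1)} is unique.
\end{theorem}

A \emph{marking} of $X$ is an isometry $E_{10}\to\Num(X)$ respecting the positive cones. It makes $V(X)$ a representation of the fixed group $\Gamma$, which is an arithmetic lattice in $\mathrm O(1,9)$.

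\begin{corollary}\label{cor:main}
The following hold:
\begin{enumerate}
\item The map $X\mapsto V(X)$ is an injection from the set of isomorphism classes of marked unnodal Enriques surfaces over $k$ into the set of $k$-points of the character variety $\mathrm{Hom}(\Gamma,\mathrm{GL}_{45})/\!/\mathrm{GL}_{45}$.
\item An unnodal Enriques surface $X$ can be defined over an algebraically closed subfield $k_0\subseteq k$ if and only if all eigenvalues of $\Aut(X)$ on $V(X)$ lie in $k_0$. If $p>0$, then $X$ can be defined over a finite field if and only if $\Aut(X)$ has finite image in $\mathrm{GL}(V(X))$.
\end{enumerate}
\end{corollary}

The geometric part of the proof is a second Torelli theorem. Every half-fiber class $f\in\Num(X)$ defines an elliptic fibration. Its Jacobian $J_f$ is a rational elliptic surface with Mordell--Weil group $f^\perp/\IZ f$. Let $\iota\colon\Num(X)\to\Num(X')$ be an isometry, always assumed to respect the positive cones. We say that $\iota$ is \emph{realized on $J_f$} if the induced map $\MW(J_f)\to\MW(J_{\iota f})$ comes from an isomorphism of surfaces $J_f\to J_{\iota f}$ respecting the zero sections.

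\begin{theorem}\label{thm:jacobians}
Let $X$ and $X'$ be as in Theorem~\ref{thm:main}. An isometry $\iota\colon\Num(X)\to\Num(X')$ is induced by an isomorphism $X\to X'$ if and only if it is realized on every $J_f$. It suffices that it be realized on the four Jacobians $J_{f_1},J_{g_1},J_{f_2},J_{g_2}$ of one frame, in the sense of Section~\ref{sec:model}.
\end{theorem}

\begin{remark}
Over $\mathbb C$, an Enriques surface is determined by the periods of its K3 cover \cite{Horikawa}. There are also Ogus's crystalline Torelli theorem for supersingular K3 surfaces \cite{Ogus} and derived Torelli theorems \cite{BM,HLT}. We use none of these, and we do not lift to characteristic $0$. We know of no earlier result recovering an Enriques surface from a finite-dimensional representation of its automorphism group. The eigenvalues that we use are multipliers at fixed points, so Theorem~\ref{thm:main} is close in spirit to McMullen's theorem on the multipliers of rational maps \cite{McMullen}.
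\end{remark}

\begin{remark}
Some hypothesis on $X$ is necessary: Theorem~\ref{thm:main} fails for the family of zero entropy of \cite{BP,MMV} (see Remark~\ref{rem:BP}). We do not treat nodal surfaces of positive entropy or characteristic $2$, and we do not determine the image of the map in Corollary~\ref{cor:main}~(1).
\end{remark}

The paper is organized as follows. In Section~\ref{sec:prelim}, we show that $V(X)$ determines every Jacobian that has a nodal fiber. In Section~\ref{sec:nets}, we write the Jacobians in terms of two nets of conics and prove that enough of them have a nodal fiber. In Section~\ref{sec:reconstruction}, we recover the nets from the Jacobians and deduce the results above.

\section{Preliminaries}\label{sec:prelim}

From now on, $X$ and $X'$ are unnodal Enriques surfaces over $k$, and $\pi\colon Y\to X$ is the K3 cover, with covering involution $\tau$. Objects attached to $X'$ carry a prime. Automorphisms act by push-forward.

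\subsection{Genus $1$ fibrations}\label{sec:fibrations}

We use the following facts; see \cite{BP,CDL} and \cite[Section~1]{Martin}.

\begin{itemize}
\item The group $\Aut(X)$ acts faithfully on $\Num(X)$, and $\Gamma\subseteq\Aut(X)\subseteq \mathrm O^+(\Num(X))$.
\item The group $\mathrm O^+(\Num(X))$ surjects, with kernel $\Gamma$, onto the orthogonal group of the split quadratic form $x^2/2$ on $\Num(X)\otimes\mathbb F_2$.
\item The half-fiber classes are the primitive isotropic vectors in the closure of the positive cone. They generate $\Num(X)$. Their $\Gamma$-orbits correspond, by reduction modulo $2$, to the $527$ non-zero isotropic vectors of $\Num(X)\otimes\mathbb F_2$.
\item The fibration defined by a half-fiber class $f$ is elliptic, with fibers of type $\mathrm I_0$, $\mathrm I_1$ or $\mathrm{II}$. It has two half-fibers $F_0$ and $F_1\sim F_0+K_X$, each of type $\mathrm I_0$ or $\mathrm I_1$. The fibers of $J_f$ have the same types.
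\end{itemize}

We call $f$ \emph{cuspidal} if $J_f$ has no fiber of type $\mathrm I_1$. This property depends only on $f$ modulo $2$.

\subsection{Mordell--Weil groups}

Let $X_\eta$ be the generic fiber of the fibration defined by $f$. All fibers are irreducible and the Brauer group of $k(\IP^1)$ vanishes, so restriction gives
\[
f^\perp/\IZ f\cong\Pic^0(X_\eta)=\MW(J_f).
\]
On any regular proper model of a curve, the intersection number of two divisors orthogonal to all fiber components is minus their N\'eron--Tate pairing (see \cite[Chapter~III, \S5]{Lang}). Applying this to $X$ and to $J_f$, we see that the identification $f^\perp/\IZ f\cong K_{J_f}^\perp/\IZ K_{J_f}$ is an isometry.

For $v\in f^\perp/\IZ f$, let $t_v\in\Aut(X)$ be the translation by $v$. A class $x$ has degree $2x.f$ on $X_\eta$, so $t_v(x)\equiv x+2(x.f)v$ modulo $f$. Since $t_v$ is an isometry,
\begin{equation}\label{eq:translation}
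t_v(x)=x+2(x.f)v-\bigl(2x.v+2v^2(x.f)\bigr)f.
\end{equation}
Hence $t_v$ is a unipotent element of $\Gamma$, and $\iota t_v\iota^{-1}=t_{\iota v}$ for every isometry $\iota$.

\begin{lemma}\label{lem:mostow}
Every group isomorphism $\theta\colon\Aut(X)\to\Aut(X')$ is conjugation by a unique isometry $\iota\colon\Num(X)\to\Num(X')$.
\end{lemma}

\begin{proof}
Both groups are lattices in the isometry group of hyperbolic $9$-space. By Mostow--Prasad rigidity \cite{Prasad}, $\theta$ is conjugation by a unique real isometry $\iota$ respecting the positive cones. We show that $\iota$ is integral.

A unipotent element $\gamma\ne1$ of $\Aut(X)$ fixes a half-fiber class $f$ and acts trivially on the definite lattice $f^\perp/\IZ f$. The induced automorphism of $J_f$ preserves every section. It therefore descends to an automorphism of $\IP^2$ fixing eight points in general position, and is trivial. So $\gamma=t_v$ for some $v$ (cf.\ \cite[Section~2]{Martin}).

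By \eqref{eq:translation}, $(t_v-1)^2$ is the operator $x\mapsto-4v^2(x.f)f$. Among the operators $(\gamma-1)^2$ with $\gamma\neq1$ unipotent, the smallest one on each ray is thus $x\mapsto 8(x.f)f$. It follows that $\iota$ maps the half-fiber classes of $X$ onto those of $X'$.
\end{proof}

If $c$ is a fiber of type $\mathrm I_1$ of $J_f$, then specialization to the smooth locus of $c$ gives a character
\[
\chi_c\colon\MW(J_f)\to k^\times,
\]
well defined up to inversion. The next lemma is an elementary case of the Torelli theorem for anticanonical pairs \cite{Looijenga}. We recall the argument, which works in every characteristic.

\begin{lemma}\label{lem:nodal}
The character $\chi_c$ is non-trivial. If $\iota$ is an isometry and $\chi_{c'}\circ\iota=\chi_c^{\pm1}$ for a fiber $c'$ of type $\mathrm I_1$ of $J_{\iota f}$, then $\iota$ is realized on $J_f$.
\end{lemma}

\begin{proof}
Contracting the zero section of $J_f$ gives a del Pezzo surface $\bar J$ of degree $1$. We have $\MW(J_f)=K_{\bar J}^\perp$, and $\chi_c$ is the restriction map to $\Pic^0(c)$. Choose a blow-down $\bar J\to\IP^2$ with exceptional curves $e_1,\dots,e_8$. They meet $c$ in distinct smooth points, so $\chi_c(e_1-e_2)\ne1$.

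The map induced by $\iota$ extends to an isometry $\Pic(\bar J)\to\Pic(\bar J')$ respecting the canonical classes. The images $e_i'$ of the $e_i$ define a blow-down of $\bar J'$. The automorphisms of a nodal cubic act transitively on its smooth points, and the stabilizer of such a point acts by $\pm1$ on $\Pic^0$. So there is an isomorphism $c\to c'$ that is compatible with the restriction maps on $K_{\bar J}^\perp$ and sends $c\cap e_1$ to $c'\cap e_1'$. It is then compatible with restriction on all of $\Pic(\bar J)=K_{\bar J}^\perp+\IZ e_1$. Hence it comes from a projective transformation of the planes that matches the eight points.
\end{proof}

\subsection{Symmetric differentials}

\begin{proposition}\label{prop:characters}
We have $\dim V(X)=45$. The non-trivial composition factors of $V(X)\oplus V(X)^\vee$ as a representation of $\MW(J_f)$ are exactly the characters $\chi_c^{\pm1}$, where $c$ runs over the fibers of type $\mathrm I_1$ of $J_f$.
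\end{proposition}

\begin{proof}
Let $\varpi\colon Y\to\IP^1$ be the induced elliptic fibration. Its fibers are reduced, of type $\mathrm I_0$, $\mathrm I_1$, $\mathrm I_2$ or $\mathrm{II}$, where type $\mathrm I_2$ occurs over singular half-fibers. The group $T=\MW(J_f)$ acts on $Y$ by translations, which commute with $\tau$ and preserve the $2$-form. The zero scheme $Z$ of $d\varpi$ is finite, and there is a $T$-equivariant exact sequence
\[
0\to\varpi^*\cO(-2)\to\Omega_Y\to I_Z\otimes\varpi^*\cO(2)\to0 .
\]
Thus $Z$ has length $c_2(Y)=24$, and $\Sym^2\Omega_Y$ has an equivariant filtration with quotients
\begin{equation}\label{eq:filtration}
\varpi^*\cO(-4),\qquad I_Z,\qquad I_Z^2\otimes\varpi^*\cO(4).
\end{equation}

None of these sheaves has a non-zero section. For the third, note that near a point of $Z$ we can write $\varpi=y^2+h(x)$ in formal coordinates, with $h$ of order $2$ or $3$. Then $I_Z=(y,x^m)$, where $m$ is the local length of $Z$. If $\varpi^n\in I_Z^2$, then setting $y=0$ gives $3n\ge2m$. So a section would be a binary quartic with at least $16$ zeros.

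Since $\Sym^2\Omega_Y$ is self-dual, its $H^2$ vanishes as well, and Riemann--Roch gives $h^1=4\cdot24-6=90$. The $\tau$-invariant part of $H^1$ is $V(X)$. The Serre pairing is invariant under $T$ and anti-invariant under $\tau$, so
\[
H^1(Y,\Sym^2\Omega_Y)\cong V(X)\oplus V(X)^\vee .
\]

The group $T$ acts trivially on $\varpi_*\cO_Y$ and on the line bundle $R^1\varpi_*\cO_Y$. Hence all composition factors of $H^i(Y,\varpi^*\cO(n))$ are trivial. Taking Euler characteristics in \eqref{eq:filtration}, we find that the non-trivial composition factors of $H^1(Y,\Sym^2\Omega_Y)$ are those of $H^0(\cO_Y/I_Z)\oplus H^0(\cO_Y/I_Z^2)$.

On a singular fiber of $\varpi$, the group $T$ acts through the smooth locus of the corresponding fiber $c$ of $J_f$. At a point of $Z$, the fiber and $Y$ have the same cotangent space. At a cusp, the action on this space factors through $\mathbb G_a$, so only trivial factors occur. At a node, $I_Z$ is the maximal ideal, and $\mathbb G_m$ acts on the two branches of the N\'eron polygon with weights $1$ and $-1$. This contributes $\chi_c$ and $\chi_c^{-1}$.
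\end{proof}

Consider the following condition on an isometry $\iota\colon\Num(X)\to\Num(X')$.
\begin{itemize}
\item[$(*)$] For all $f$ and all $v\in f^\perp/\IZ f$, the characteristic polynomials of $t_v$ on $V(X)$ and of $t_{\iota v}$ on $V(X')$ coincide.
\end{itemize}

\begin{corollary}\label{cor:realized}
Assume $(*)$. Then $f$ is cuspidal if and only if $\iota f$ is, and $\iota$ is realized on $J_f$ for every non-cuspidal $f$.
\end{corollary}

\begin{proof}
By the Brauer--Nesbitt theorem, characteristic polynomials determine composition factors. Now apply Proposition~\ref{prop:characters} and Lemma~\ref{lem:nodal}.
\end{proof}

\begin{remark}\label{rem:BP}
The surfaces of type $\tilde A_7$ in \cite{MMV} depend on two parameters: one for the Jacobian $J$ of the distinguished fibration, and one for the position of its smooth half-fiber. The proof of Proposition~\ref{prop:characters} applies to the subgroup of $\MW(J)$ preserving all fiber components on $Y$, which has finite index in the automorphism group. For fixed $J$, this leaves only finitely many possibilities for the composition factors of $V$. So characteristic polynomials on $V$ do not determine these surfaces.
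\end{remark}

\section{Nets of conics}\label{sec:nets}

We now express the Jacobians in terms of the model of Cossec and Verra \cite{Cossec,Verra}. This model and its nine quadrics of rank $4$ are classical; see also \cite[Section~4]{VV}.

\subsection{The model}\label{sec:model}

Let $f_1,\dots,f_{10}$ be half-fiber classes with $f_i.f_j=1$ for $i\ne j$. Their sum is divisible by $3$. Put
\[
h=\tfrac13(f_1+\dots+f_{10})-f_{10},\qquad g_j=h-f_j\quad(1\le j\le9).
\]
We call $(f_j,g_j)_{1\le j\le 9}$ a \emph{frame}. The $g_j$ are half-fiber classes, and
\[
h^2=4,\qquad f_j.g_j=2,\qquad f_i.g_j=g_i.g_j=1\quad(i\ne j).
\]
A frame spans $\Num(X)\otimes\mathbb Q$. No half-fiber class $e$ has $h.e=1$, since it would be orthogonal, hence equal, to $f_j$ or $g_j$ for every $j$.

Choose a line bundle $H$ of class $h$. It is ample, so $\pi^*H$ embeds $Y$ in $\IP^5$ as a complete intersection of three quadrics, by \cite[Section~3]{Liedtke} and \cite{SD}. Let $N$ be the $3$-dimensional space of these quadrics. We have
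\[
H^0(Y,\pi^*H)=H^0(H)\oplus H^0(H+K_X),
\]
where both summands have dimension $3$. The multiplication map from $\Sym^2H^0(H)\oplus\Sym^2H^0(H+K_X)$ to the $9$-dimensional space $H^0(2H)$ has a kernel of dimension at least $3$. Hence every $Q\in N$ is a sum $Q^++Q^-$ of quadratic forms on the two summands.

Let $p_0,p_1$ be sections on $Y$ cutting out the preimages of the half-fibers $F_0,F_1$ of class $f_1$. Let $q_0,q_1$ do the same for the half-fibers $G_0,G_1$ of class $g_1$, numbered so that $F_0+G_0\in|H|$. Put
\[
x_1=p_0q_0,\quad x_2=p_1q_1,\quad y_1=p_0q_1,\quad y_2=p_1q_0,
\]
and complete these to bases $x_1,x_2,z$ of $H^0(H)$ and $y_1,y_2,w$ of $H^0(H+K_X)$. Then
\[
Q_1=2(x_1x_2-y_1y_2)\in N.
\]
In the same way, each pair $(f_j,g_j)$ gives a quadric $Q_j\in N$ of rank $4$, whose rulings cut out the two elliptic pencils on $Y$ defined by $f_j$ and $g_j$. In particular, the nine points $[Q_j]\in\IP(N)$ are distinct.

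We regard $Q^\pm$ as symmetric $3\times3$ matrices and define the following forms on $N$:
\begin{align*}
C_+&=\det Q^+,&\alpha&=Q^+_{33},&A_i&=\alpha Q^+_{ii}-(Q^+_{i3})^2,&a&=\alpha Q^+_{12}-Q^+_{13}Q^+_{23},\\
C_-&=\det Q^-,&\beta&=Q^-_{33},&B_i&=\beta Q^-_{ii}-(Q^-_{i3})^2,&b&=\beta Q^-_{12}-Q^-_{13}Q^-_{23},
\end{align*}
where $i=1,2$. They satisfy
\begin{equation}\label{eq:minors}
A_1A_2-a^2=\alpha C_+,\qquad B_1B_2-b^2=\beta C_-.
\end{equation}
Let $\Lambda=N/kQ_1$, and choose coordinates $(\lambda,\mu)\in\Lambda\oplus k$ on $N$ with $Q_1=(0,1)$. The forms $\alpha,\beta,A_i,B_i$ depend only on $\lambda$. For suitable forms $A_0,B_0,d_\pm$ in $\lambda$,
\begin{equation}\label{eq:mu}
\begin{aligned}
a&=A_0+\alpha\mu,&\qquad C_+&=d_+-2A_0\mu-\alpha\mu^2,\\
b&=B_0-\beta\mu,&\qquad C_-&=d_-+2B_0\mu-\beta\mu^2.
\end{aligned}
\end{equation}

\subsection{Equations of the Jacobians}

The fiber of $Y\to\IP^1$ over $(p_0:p_1)$ is a quartic curve in a $\IP^3$ with coordinates $q_0,q_1,z,w$. When it is smooth, $\Lambda$ is the pencil of quadrics through it, because $Y$ contains no quadric surface. Put $s_i=p_i^2$. Completing the squares in $z$ and $w$, we find that the determinant of this pencil is
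\[
\alpha\beta\left[\Bigl(\frac{A_1s_0}\alpha+\frac{B_2s_1}\beta\Bigr)\Bigl(\frac{A_2s_1}\alpha+\frac{B_1s_0}\beta\Bigr)-\Bigl(\frac a\alpha+\frac b\beta\Bigr)^2s_0s_1\right].
\]
We call it $\Phi$. Let $\Psi$ be the analogous determinant for the fiber over $(q_0:q_1)$, in the coordinates $p_0,p_1,z,w$, and put $t_i=q_i^2$. By \eqref{eq:minors},
\begin{equation}\label{eq:PhiPsi}
\begin{aligned}
\Phi&=A_1B_1s_0^2+Ms_0s_1+A_2B_2s_1^2,\\
\Psi&=A_1B_2t_0^2+Mt_0t_1+A_2B_1t_1^2,
\end{aligned}
\end{equation}
where $M=\beta C_++\alpha C_--2ab$ is a quartic form in $\lambda$.

Recall that for a smooth quartic curve $E\subset\IP^3$ of genus $1$, the curve $\Pic^2(E)$ parametrizes the rulings of the quadrics $Q$ through $E$. It is the double cover $\delta^2=\det Q$ of the pencil, with covering involution $L\mapsto\cO_E(1)\otimes L^{-1}$. We fix the sign of $\delta$ as follows. If $Q=2(\xi_1\xi_2-\eta_1\eta_2)$ is smooth, then the ruling containing the line $\xi_1=\eta_1=0$ has
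\begin{equation}\label{eq:sign}
\delta=\det(\xi_1,\xi_2,\eta_1,\eta_2).
\end{equation}
This is well defined, as an orthogonal transformation preserves each ruling if and only if it has determinant $1$.

Let $S_f$ and $S_g$ be the relatively minimal models of $\Pic^2$ of the generic fibers of the fibrations of $X$ defined by $f_1$ and $g_1$. For $j\ge2$, the classes $f_j$ and $g_j$ define sections of both. Taking $f_2$ as origin, we get $S_f\cong J_{f_1}$ and $S_g\cong J_{g_1}$.

\begin{lemma}\label{lem:equation}
The surfaces $S_f$ and $S_g$ are the double covers $\delta^2=\Phi$ and $\delta^2=\Psi$ of $\IP(\Lambda)\times\IP^1$. The images of $Q_2,\dots,Q_9$ in $\IP(\Lambda)$ are distinct. On each surface, the projection to $\IP(\Lambda)$ is a conic bundle, whose fiber over $Q_j$ consists of the sections given by $f_j$ and $g_j$.
\end{lemma}

\begin{proof}
We treat $S_f$. The involution $\tau$ changes the signs of $p_1$, $q_1$ and $w$. It has determinant $1$ in the coordinates $q_0,q_1,z,w$, so it fixes $\delta$. Hence the generic fiber of $S_f$ is $\delta^2=\Phi$ over $k(s_1/s_0)$.

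Let $E_j,\bar E_j$ be the sections given by $f_j,g_j$. Two sections $P,P'$ of a rational elliptic surface satisfy $(P-P')^2=-2-2P.P'$. Computing these squares on $X$, we find that $E_j.\bar E_j=1$ and that sections with different indices are disjoint. So the $E_j+\bar E_j$ are eight distinct fibers of a conic bundle $S_f\to\IP^1$.

On the generic fiber, both this conic bundle and $\lambda$ are quotient maps for the involution $L\mapsto H\otimes L^{-1}$. They therefore differ by a M\"obius transformation over $k(s_1/s_0)$. Since $\lambda(E_j)$ is the image of $Q_j$, this transformation sends eight distinct $k$-points to $k$-points, so it is defined over $k$. Thus $\lambda$ is the conic bundle.

As the elliptic fibers are integral, $S_f\to\IP(\Lambda)\times\IP^1$ is a finite double cover whose branch curve contains no line $s=\mathrm{const}$. The branch curve has bidegree $(4,2)$ and agrees with $\Phi=0$ on the generic fiber, so it is $\Phi=0$.
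\end{proof}

\begin{lemma}\label{lem:nine}
The following hold:
\begin{enumerate}
\item The cubics $C_+$ and $C_-$ meet transversally in the nine points $[Q_j]$. No three of these points are collinear, and both cubics are irreducible.
\item The linear forms $\alpha$ and $\beta$ are linearly independent.
\item Any two of $A_1,A_2,B_1,B_2$ are linearly independent.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:equation}, applied with each index in place of $1$, shows that no three of the $[Q_j]$ are collinear. The discriminant $M^2-4A_1A_2B_1B_2$ of the conic bundle is a non-zero form in $\lambda$, and it lies in the ideal $(C_+,C_-)$ by \eqref{eq:minors}. So the common zeros of $C_\pm$ lie on finitely many lines through $[Q_1]$. The same holds for $[Q_2]$ and $[Q_3]$, hence there are only finitely many common zeros. They include the nine $[Q_j]$, and B\'ezout's theorem gives transversality. A line contained in $C_+$ or $C_-$ would contain three of the nine points. This proves (1). By \eqref{eq:mu}, Claim (2) is transversality at $[Q_1]$.

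The curves $\delta^2=A_iB_j$ are fibers of $S_f$ or $S_g$, hence integral. So $A_i$ and $B_j$ are independent. If $A_1$ and $A_2$ were dependent, then $A_1A_2$ would be a square, and $\alpha C_+$ would be a product of two quadratic forms by \eqref{eq:minors}. This contradicts (1). The same argument applies to $B_1$ and $B_2$.
\end{proof}

\subsection{A tensor linking the two Jacobians}

Put $\mathsf S=\langle s_0,s_1\rangle$, $\mathsf T=\langle t_0,t_1\rangle$ and $\Pi=\langle a,b\rangle$. By \eqref{eq:mu} and Lemma~\ref{lem:nine}, the derivative $\partial_\mu$ maps the pencil of cubics through the nine points isomorphically onto $\Pi$. Define $\Theta\in\Sym^2\Lambda^\vee\otimes\Pi\otimes\mathsf S\otimes\mathsf T$ by
\[
\Theta=(A_1\otimes b)\,s_0t_0+(A_2\otimes b)\,s_1t_1-(B_1\otimes a)\,s_0t_1-(B_2\otimes a)\,s_1t_0.
\]
For $j\ge2$, let $\varphi_j\in\mathsf S$ and $\psi_j\in\mathsf T$ be the values of $\delta$, at $\lambda=Q_j$, along the sections of $S_f$ and $S_g$ given by $f_j$. They are non-zero by Lemma~\ref{lem:equation}.

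\begin{lemma}\label{lem:link}
We have $\varphi_j\psi_j=\Theta(Q_j)$ for $2\le j\le 9$.
\end{lemma}

\begin{proof}
By construction, $Q_j=2(\xi_1\xi_2-\eta_1\eta_2)$, where the $\xi_i$ are linear in $x_1,x_2,z$, the $\eta_i$ are linear in $y_1,y_2,w$, and $\xi_1=\eta_1=0$ cuts out a curve of class $\pi^*f_j$. Let $m$ be the cross product of the coefficient vectors of $\xi_1,\xi_2$, and $n$ that of $\eta_1,\eta_2$. Expanding \eqref{eq:sign} gives
\[
\varphi_j=m_1n_1s_1-m_2n_2s_0,\qquad\psi_j=m_2n_1t_0-m_1n_2t_1.
\]
The adjugate matrices of $Q_j^+$ and $Q_j^-$ are $-mm^{\mathsf t}$ and $-nn^{\mathsf t}$. Hence, at $Q_j$,
\[
(A_1,A_2,a)=(-m_2^2,-m_1^2,m_1m_2),\qquad(B_1,B_2,b)=(-n_2^2,-n_1^2,n_1n_2).
\]
The claim follows by multiplying out.
\end{proof}

\begin{lemma}\label{lem:injective}
Evaluation at $Q_2,\dots,Q_9$ is injective on $\Sym^2\Lambda^\vee\otimes\Pi$.
\end{lemma}

\begin{proof}
Let $U,U'$ be quadratic forms in $\lambda$ such that $Ua+U'b$ vanishes at $Q_2,\dots,Q_9$. It also vanishes at $Q_1$, so $Ua+U'b=\ell C_++\ell'C_-$ with linear forms $\ell,\ell'$, by Lemma~\ref{lem:nine}. The left-hand side has degree at most $1$ in $\mu$. Since $\alpha$ and $\beta$ are independent, \eqref{eq:mu} forces $(\ell,\ell')=c(-\beta,\alpha)$ for some $c\in k$.

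Put $R=\alpha B_0+\beta A_0$. Comparing coefficients of $\mu$, we get $U\alpha-U'\beta=2cR$. So there is a linear form $l$ in $\lambda$ with
\[
U=2cB_0+\beta l,\qquad U'=-2cA_0+\alpha l,
\]
and then $Ua+U'b=(2c\mu+l)R$.

If $R$ were zero, then $\alpha C_--\beta C_+$ would be a non-zero quartic in $\lambda$ alone with eight distinct zeros. So $R$ vanishes at no more than three of $Q_2,\dots,Q_9$, and $2c\mu+l$ vanishes at five or more. These points are not collinear, hence $c=0$ and $l=0$.
\end{proof}

\subsection{Cuspidal fibrations}

Corollary~\ref{cor:realized} does not determine the Jacobians of cuspidal classes, so we have to show that these can be avoided. A \emph{line} is a set $\{x,y,x+y\}$ of three non-zero isotropic vectors in $\Num(X)\otimes\mathbb F_2$.

\begin{proposition}\label{prop:line}
No line consists of three cuspidal classes.
\end{proposition}

\begin{proof}
Suppose there is such a line. By Witt's theorem and Section~\ref{sec:fibrations}, it is $\{f_1,g_1,f_1+g_1\}$ for some frame. We first find the equation of the third Jacobian.

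Let $v=f_2-f_{10}$, so that $v.f_1=0$, $v.g_1=-1$ and $v^2=-2$. Apply the isometry $x\mapsto x+(x.f_1)v+(x.f_1-x.v)f_1$ to the frame. We obtain a second frame, marked by stars, with
\[
f_1^*=f_1,\qquad g_1^*=g_1+f_1+2(v+f_1).
\]
Let $D$ be a line bundle of class $v+f_1$. We build the second model from $H^*=H+F_0+2D$ and the same $p_0,p_1$. Tensoring with $D$ is an automorphism of $S_f$ over $\IP^1$ that conjugates the first covering involution into the second. It induces an isomorphism $\IP(\Lambda)\times\IP^1\to\IP(\Lambda^*)\times\IP^1$ over $\IP^1$, which is a product because $\mathrm{PGL}_2$ is affine. We use it to identify $\Lambda^*$ with $\Lambda$ in such a way that $\Phi^*=\Phi$.

Since $f_1$ is cuspidal, $F_0$ and $F_1$ are smooth. The zeros of $A_1B_1$ correspond to the four square roots of $\pi^*H$ on $\pi^{-1}(F_1)$. Write such a square root as $\pi^*L$ with $L\in\Pic^1(F_1)$. Then $L^{\otimes2}$ is the restriction of $H$ or of $H+K_X$. Let $\sigma,\sigma'$ be the pull-backs of non-zero sections of $L$ and $L\otimes\omega_X$. The corresponding quadric cone is the relation $\sigma^2\cdot\sigma'^2=(\sigma\sigma')^2$. It has rank $2$ on the $\tau$-eigenspace $H^0(L^{\otimes2})$ and rank $1$ on the other one. So our square root is a zero of $B_1$ if $L^{\otimes2}\cong H|_{F_1}$, and a zero of $A_1$ otherwise. The same holds on $F_0$ with $B_2$ and $A_2$, and for the second model.

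Now $\cO_X(F_0)$ is trivial on $F_1$, and restricts to the non-trivial bundle $\omega_X|_{F_0}$ on $F_0$. Hence $A_1^*,B_1^*,A_2^*,B_2^*$ are proportional to $A_1,B_1,B_2,A_2$, in this order. By \eqref{eq:PhiPsi},
\[
\Psi^*=c_0A_1A_2t_0^2+Mt_0t_1+c_1B_1B_2t_1^2,\qquad c_0,c_1\in k^\times.
\]

The $j$-invariant of a Jacobian whose singular fibers are all of type $\mathrm{II}$ has no poles, so it is constant. It equals $0$, since quadratic and quartic twists of a constant curve have no fibers of type $\mathrm{II}$. Thus the invariant $I=12u_0u_4-3u_1u_3+u_2^2$ of a binary quartic with coefficients $u_0,\dots,u_4$ vanishes on $\Phi$, $\Psi$ and $\Psi^*$, for all values of $s$ and $t$.

Let $\langle\, ,\rangle$ be the symmetric bilinear form with $\langle P,P\rangle=4I(P)$. On binary quadratics, let $P\cdot P'$ be the symmetric bilinear form for which $P\cdot P$ is the discriminant. One checks on monomials that
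\begin{equation}\label{eq:polar}
\begin{split}
\langle P_1P_2,P_3P_4\rangle={}&3(P_1\cdot P_3)(P_2\cdot P_4)+3(P_1\cdot P_4)(P_2\cdot P_3)\\
&-2(P_1\cdot P_2)(P_3\cdot P_4).
\end{split}
\end{equation}
The forms $A_1,B_1,A_2,B_2$ have simple zeros, since $F_0$ and $F_1$ are smooth. Let $P_1,\dots,P_4$ be multiples of them with $P_i\cdot P_i=1$. All six products $P_iP_j$ with $i\ne j$ occur, up to scalars, as outer coefficients of $\Phi,\Psi,\Psi^*$. The vanishing of $I$ therefore gives
\begin{equation}\label{eq:conditions}
(P_i\cdot P_j)^2=-3,\quad\langle P_iP_j,M\rangle=0,\quad\langle M,M\rangle+2\langle A_1B_1,A_2B_2\rangle=0.
\end{equation}

The Gram matrix of the $P_i$ is singular, because they lie in a $3$-dimensional space. After reordering the $P_i$ and changing their signs, there is a square root $c$ of $-3$ such that one of two cases occurs.

In the first case, one of the six numbers $P_i\cdot P_j$ is $-c$ and the others are $c$. The determinant is then $(1-c^2)(1-5c^2)=64\ne0$.

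In the second case, all six numbers equal $c$, and the determinant is $(1-c)^3(1+3c)$. As $c\neq1$, we get $1+3c=0$, so $p=7$. The Gram matrix has rank $3$, so the $P_i$ span the space of quadratics, and $\sum P_i=0$. Consequently, the $P_iP_j$ with $i\ne j$ span the space of quartics, on which $\langle\, ,\rangle$ is non-degenerate. By \eqref{eq:conditions}, $M=0$ and $\langle A_1B_1,A_2B_2\rangle=0$. But by \eqref{eq:polar}, the last number is a non-zero multiple of $4c^2$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:frame}
There is a frame in which $f_1$, $g_1$ and $f_2$ are non-cuspidal.
\end{corollary}

\begin{proof}
Every colouring of the Fano plane with two colours has a monochromatic line. Applying this to a totally isotropic subspace of dimension $3$, we get from Proposition~\ref{prop:line} a line of non-cuspidal classes. Choose a second line whose span is in perfect duality with the span of the first. It contains a non-cuspidal class, which pairs non-trivially with exactly two members of the first line. By Witt's theorem, these three classes are the reductions of $f_2,f_1,g_1$ for some frame.
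\end{proof}

\section{Reconstruction}\label{sec:reconstruction}

A single Jacobian does not see the position of the half-fibers. Our strategy is to recover this position from the tensor $\Theta$, which is determined by three Jacobians. The tensor also gives the minors of the two nets, and hence the nets themselves.

\begin{proposition}\label{prop:three}
Fix a frame on $X$, and let $\iota\colon\Num(X)\to\Num(X')$ be an isometry that is realized on $J_{f_1}$, $J_{g_1}$ and $J_{f_2}$. Then there is an isomorphism $u\colon X\to X'$ with $u_*f_1=\iota f_1$ and $u_*g_1=\iota g_1$, such that either $u_*f_j=\iota f_j$ for all $2\le j\le9$, or $u_*f_j=\iota g_j$ for all $2\le j\le 9$.
\end{proposition}

\begin{proof}
We apply Section~\ref{sec:nets} to $X$ with the given frame, and to $X'$ with its image under $\iota$.

\emph{Step 1: the nine points.} By assumption, there is an isomorphism $S_f\to S_f'$ matching the sections given by $f_j,g_j$ with those given by $\iota f_j,\iota g_j$. By Lemma~\ref{lem:equation}, it respects the conic bundles. So it induces an isomorphism $\IP(\Lambda)\to\IP(\Lambda')$ matching the images of $Q_j$ and $Q_j'$. In other words, the two configurations of nine points have the same projection from the first point. Using $J_{f_2}$, we see that they also have the same projection from the second point.

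Put the first two points of each configuration at $(1:0:0)$ and $(0:1:0)$. The other seven then lie in the affine plane, and the two projections are the coordinate functions. Both M\"obius transformations fix $\infty$, so together they define a projective transformation matching all nine points. We use it to identify $N'$ with $N$ so that $Q_1'=Q_1$. After rescaling the other $Q'_j$, we have $Q_j'=Q_j$ for all $j$. In particular, $\Lambda'=\Lambda$ and $\Pi'=\Pi$.

\emph{Step 2: the tensor.} The isomorphism $S_f\to S_f'$ is now the identity on $\lambda$, a linear substitution on $(s_0,s_1)$, and multiplication by a constant on $\delta$. Absorbing the constant into the substitution, we obtain an identification $\mathsf S'=\mathsf S$ with $\varphi_j'=\varphi_j$ for all $j\geq 2$. Likewise, $S_g\to S_g'$ gives $\mathsf T'=\mathsf T$ with $\psi_j'=\psi_j$. By Lemmas~\ref{lem:link} and~\ref{lem:injective},
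\[
\Theta'=\Theta.
\]

\emph{Step 3: the half-fibers.} View $\Theta$ as a $2\times2$ matrix with respect to two of the three factors $\mathsf S,\mathsf T,\Pi$, and take its determinant. Up to scalars, this gives
\begin{gather*}
A_1B_1\otimes s_0^2-A_2B_2\otimes s_1^2,\qquad A_1B_2\otimes t_0^2-A_2B_1\otimes t_1^2,\\
A_1A_2\otimes b^2-B_1B_2\otimes a^2.
\end{gather*}
If two of these tensors had rank $1$, then two of $A_1,A_2,B_1,B_2$ would have proportional squares, contradicting Lemma~\ref{lem:nine}. So at least two have rank $2$.

If the first has rank $2$, it determines $\langle s_0^2,s_1^2\rangle\subset\Sym^2\mathsf S$. The only squares in this plane are the multiples of $s_0^2$ and $s_1^2$, so the basis $s_0,s_1$ is determined up to order and scalars. The same applies to the other two tensors. Once two of the three bases are known, the coefficients of $\Theta$ with respect to them give the third.

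Thus $s_0',s_1'$ agree with $s_0,s_1$, and $t_0',t_1'$ with $t_0,t_1$, up to order and scalars. This means that the isomorphisms between the base curves match the half-fibers. We may therefore assume that the half-fibers of $X'$ were numbered accordingly from the start, with $H'=F_0'+G_0'$. Then $s_i'$ is proportional to $s_i$, and $t_i'$ to $t_i$. Comparing coefficients in $\Theta'=\Theta$, we see that $a',b',A_i',B_i'$ are proportional to $a,b,A_i,B_i$, respectively. Since $\partial_\mu$ is injective on the pencil of cubics, $C_\pm'$ is proportional to $C_\pm$.

\emph{Step 4: the nets.} Rescale $z'$ and $w'$ so that $C'_\pm=C_\pm$. By \eqref{eq:minors} and \eqref{eq:mu}, the forms $\alpha,\beta,a,b,A_1A_2,B_1B_2$ then agree for $X$ and $X'$. Replacing $(p_0',p_1',q_0',q_1')$ by $(rp_0',r^{-1}p_1',r'q_0',r'^{-1}q_1')$ changes none of these, nor $Q'_1$. For suitable $r,r'$, it gives $A_i'=A_i$ and $B_i'=B_i$.

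The entries $Q^+_{13},Q^+_{23}$ are linear combinations of $\alpha$ and $\beta$. Adding a combination of $x_1,x_2$ to $z$ does not change $\alpha,a,A_i$, and allows us to assume $Q^+_{i3}=c_i\beta$ with $c_i\in k$. Modulo $\alpha$, we have
\[
A_i\equiv-c_i^2\beta^2,\qquad a\equiv-c_1c_2\beta^2.
\]
This determines $(c_1,c_2)$ up to a common sign, which is changed by $z\mapsto-z$. The remaining entries of $Q^+$ are then determined by the definitions of $A_i$ and $a$. The same argument applies to $Q^-$.

Hence, in suitable coordinates, the matrices $Q^\pm$ are the same functions on $N$ for $X$ and for $X'$. So $Y=Y'\subset\IP^5$ and $\tau=\tau'$, and we obtain an isomorphism $u\colon X\to X'$. The pencils $(x_1:y_2)$ and $(x_1:y_1)$ show that $u_*f_1=\iota f_1$ and $u_*g_1=\iota g_1$.

\emph{Step 5: the rulings.} Let $j\ge2$. Since $Q_j=Q_j'$, the class $u_*f_j$ is $\iota f_j$ or $\iota g_j$. Put $\varepsilon_j=1$ or $-1$ accordingly. In the common coordinates of Step~4, we have $\varphi_j'=\varepsilon_j\varphi_j$ and $\psi_j'=\varepsilon_j\psi_j$. So Step~2, applied in these coordinates, provides $\rho\in\mathrm{GL}(\mathsf S)$ and $\rho'\in\mathrm{GL}(\mathsf T)$ with
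\[
\rho\varphi_j=\varepsilon_j\varphi_j,\qquad\rho'\psi_j=\varepsilon_j\psi_j.
\]
Thus $\rho\otimes\rho'$ fixes every $\varphi_j\otimes\psi_j$. The four coefficients $A_i\otimes b$, $B_i\otimes a$ of $\Theta$ are linearly independent, so the $\varphi_j\otimes\psi_j$ span $\mathsf S\otimes\mathsf T$, by Lemmas~\ref{lem:link} and~\ref{lem:injective}. Therefore $\rho\otimes\rho'=1$. So $\rho$ is a scalar, and all $\varepsilon_j$ are equal.
\end{proof}

\begin{lemma}\label{lem:rigid}
An automorphism $\gamma$ of $X$ that preserves each of the nine sets $\{f_j,g_j\}$ is trivial.
\end{lemma}

\begin{proof}
A lift of $\gamma$ to $Y$ acts on $\IP^5$. It fixes the nine points $[Q_j]$, so it acts trivially on $\IP(N)$. As $C_+$ and $C_-$ are not proportional, it preserves $H^0(H)$ and $H^0(H+K_X)$. It then preserves each conic $Q^+=0$, and fixes the singular point of each such conic of rank $2$.

These singular points form an irreducible set, since $C_+$ is irreducible. They do not lie on a line $\ell=0$. Otherwise, the adjugate of $Q^+$ applied to $\ell$ would be a vector of quadratic forms vanishing on the cubic $C_+$, hence identically zero, whereas $\det Q^+\ne0$. It follows that $\gamma$ acts trivially on $|H|$, and likewise on $|H+K_X|$.

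So $\gamma$ preserves $F_0+G_0$ and $F_0+G_1$, hence $f_1$ and $g_1$. The same holds for every index, so $\gamma$ acts trivially on $\Num(X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jacobians}]
An isometry induced by an isomorphism is realized on every Jacobian, by functoriality. Conversely, let $\iota$ be realized on $J_{f_1},J_{g_1},J_{f_2},J_{g_2}$. Proposition~\ref{prop:three} gives an isomorphism $u$. Exchanging the indices $1$ and $2$, it gives a second isomorphism $\tilde u$ with $\tilde u_*f_2=\iota f_2$. By Lemma~\ref{lem:rigid}, $u=\tilde u$. So the first alternative of Proposition~\ref{prop:three} holds, and $u_*=\iota$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (1) $\Rightarrow$ (2) $\Rightarrow$ (3). Assume (3), and let $\iota$ be the isometry of Lemma~\ref{lem:mostow}. Translations have zero entropy, so $\iota$ satisfies $(*)$. We claim that every isometry satisfying $(*)$ is induced by an isomorphism.

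Choose a frame as in Corollary~\ref{cor:frame}. By Corollary~\ref{cor:realized}, $\iota$ is realized on $J_{f_1}$, $J_{g_1}$ and $J_{f_2}$. If $g_2$ is non-cuspidal, then $\iota$ is also realized on $J_{g_2}$, and Theorem~\ref{thm:jacobians} applies. If $g_2$ is cuspidal, let $u$ be the isomorphism of Proposition~\ref{prop:three}. The class $u_*f_2$ is non-cuspidal, while $\iota g_2$ is cuspidal by Corollary~\ref{cor:realized}. This excludes the second alternative, so $u_*=\iota$, and the claim follows.

Since automorphisms act faithfully on the numerical lattices, $\theta$ is conjugation by $u$. The uniqueness of $u$ follows from this faithfulness and the uniqueness of $\iota$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
If two marked surfaces define the same point of the character variety, then the isometry given by their markings satisfies $(*)$, because all $t_v$ lie in $\Gamma$. So (1) follows from the claim in the previous proof.

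For (2), suppose first that $X$ is defined over $k_0$. Its automorphisms are then defined over $k_0$ as well, since its automorphism scheme has dimension $0$. So the eigenvalues lie in $k_0$.

Conversely, suppose that they do. Spread $X$ out to a family over an integral $k_0$-variety $B$, so that $X$ is the fiber over a geometric generic point $\eta$. Over a large algebraically closed extension $K$ of $k$, choose $\sigma\in\Aut(K/k_0)$ such that $(\eta,\sigma\eta)$ is a generic point of $B\times B$. Theorem~\ref{thm:main}, applied to $\gamma\mapsto\gamma^\sigma$, gives $X_K\cong X_K^\sigma$. This isomorphism spreads out over a $k_0$-variety dominating $B\times B$. Restricting to a general $k_0$-point of the second factor, we find that $X$ is the base change of a surface over $k_0$.

For the last assertion, take $k_0=\overline{\mathbb F}_p$. The eigenvalues of a finite group are roots of unity. In the other direction, $\Aut(X)$ is finitely generated, and finitely generated subgroups of $\mathrm{GL}_{45}(\overline{\mathbb F}_p)$ are finite.
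\end{proof}

\end{document}
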